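\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{\theenumi)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}

\title{$C^*$-algebras graded by a semilattice:\\
a short proof of the reconstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The subject of this note is A.~Mageira's theorem that a $C^*$-algebra
graded by a semilattice can be rebuilt, in exactly one way, from its
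components and its structure morphisms.

\medskip
Gradings by finite semilattices come from the work of A.~Boutet de Monvel
and V.~Georgescu on $N$-body Hamiltonians (\cite{bg}; see also the book
\cite{abg}). M.~Damak, V.~Georgescu and A.~Iftimovici went on to use
infinite semilattices; accounts and applications can be found in \cite{dg}
and \cite{gi}. The general theory is due to Mageira \cite{ma,ma2}. The
reconstruction theorem is Theorem~3.1.2 of her thesis \cite{ma}, whose
numbering we use.

\medskip
In \cite{ma}, existence is obtained by defining a product on the algebraic
direct sum of the components, proving that it is associative
(Proposition~3.1.1), constructing a $C^*$-norm and completing. Uniqueness
is the deeper half, since a $*$-algebra may well have several $C^*$-norms.
It is deduced from a study of morphisms of graded algebras
(Propositions~2.3.2 and~2.3.3, Corollary~2.3.4). That study rests on
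Proposition~2.2.4: in \emph{every} graded $C^*$-algebra, the sum of the
components over a finite sub-semilattice is closed. This is proved by an
induction through closed ideals and quotient $C^*$-algebras.

\medskip
We prove the same theorem, with no additional hypothesis, from one identity
and one inequality.
\begin{itemize}
\item The algebra is written down inside a product of multiplier algebras.
There is then no associativity to check, no norm to construct and no
completion to form.
\item Closedness of finite sums is needed in this one algebra only, and
there it follows from the triangle inequality. The same estimate gives the
independence of the components.
\item No analytic fact about general graded $C^*$-algebras is needed
beforehand. Quotients, approximate units and Hilbert space representations
are not used, and the closedness and extension results from which the
original proof starts become corollaries.
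\end{itemize}

Here is the argument in outline. An element $x$ of the component $A_i$ acts
as a multiplier on each $A_m$ with $m\le i$; let it act as $0$ on the other
components. This defines $\theta_i(x)\in\prod_m M(A_m)$. The hypothesis of
the theorem says that these elements multiply correctly. In a sum
$x=\sum\theta_i(x_i)$ of $n$ terms, a term of maximal index can be read off
from one coordinate of $x$, so removing it at most doubles the norm. Hence
$\|x_i\|\le 2^{n-1}\|x\|$. The span of the $\theta_i(A_i)$ is therefore a
union of $C^*$-algebras, and such a union has only one $C^*$-norm.

\medskip
Several ingredients are borrowed. The coordinates we use are Mageira's
morphisms $\pi_m$. The remark on maximal indices is her Lemma~3.1.3, which
serves in \cite{ma} to show that a seminorm is a norm, and the passage from
finite sub-semilattices to the whole algebra is as in her
Proposition~2.3.2. Products of multiplier algebras are also used by R.~Exel
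\cite[\S4]{ex} for Fell bundles over a semilattice, where one assumes in
addition that $A_i$ is embedded as an ideal of $A_j$ when $i\le j$. For
these bundles the family $(\theta_i)$ is the left regular
pre-representation of E.~B\'edos and M.~D.~Norling \cite{bn}, who follow
M.~Khoshkam and G.~Skandalis \cite{ks}. It is shown in \cite[\S5]{bn}, by
means of irreducible representations and approximate units, that it gives
the largest $C^*$-norm. When all components are $\C$, the $\theta_i$ form
the classical Sch\"utzenberger representation. For a finite semilattice it
is inverted by the M\"obius function (L.~Solomon \cite{so}), and Y.~Choi
\cite{ch} bounds the inverse in terms of the size of the semilattice. Our
inequality is an analogue of that bound for arbitrary structure morphisms.
What we add is the observation that this inequality, in a single concrete
algebra, replaces the structure theory in the proof of uniqueness.

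\medskip
The sections are arranged as follows.
\begin{itemize}
\item Section~1 lists the textbook facts that we use.
\item Section~2 defines graded $C^*$-algebras and their structure
morphisms.
\item Section~3 contains the theorem, its proof and two corollaries.
\item Section~4 illustrates the construction with scalar components.
\end{itemize}

\section{Preliminaries}

A \emph{morphism} is a $*$-homomorphism between $C^*$-algebras. Algebras
need not be unital, and morphisms need not be non-degenerate.

\paragraph{Morphisms.} Morphisms are contractive, and injective morphisms
are isometric \cite[Theorems~2.1.7 and~3.1.5]{mur}.

\paragraph{Multipliers.} A \emph{multiplier} $T$ of a $C^*$-algebra $A$ is
a pair of maps $z\mapsto Tz$ and $z\mapsto zT$ from $A$ to $A$ such that
$(zT)z'=z(Tz')$ for all $z,z'\in A$. The first map determines the second.
The multipliers form a $C^*$-algebra $M(A)$, which contains $A$ as a
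$C^*$-subalgebra \cite[Chapter~2]{wo}.

\paragraph{Products.} Given $C^*$-algebras $B_m$, the bounded families
$x=(x(m))_m$ with $x(m)\in B_m$ form a $C^*$-algebra $\prod_m B_m$ for the
coordinatewise operations and the norm $\|x\|=\sup_m\|x(m)\|$.

\section{Graded $C^*$-algebras}

\subsection{Semilattices and gradings}

Throughout, $\cL$ is a \emph{semilattice}: an ordered set in which any two
elements $i,j$ have a greatest lower bound $i\wedge j$. A
\emph{sub-semilattice} is a subset stable under $\wedge$. A finite subset
of $\cL$ always lies in a finite sub-semilattice, formed by the greatest
lower bounds of its non-empty subsets.

\begin{definition}
An \emph{$\cL$-graded $C^*$-algebra} is a $C^*$-algebra $\gA$ with
$C^*$-subalgebras $A_i$ $(i\in\cL)$, its \emph{components}, such that
$A_iA_j\subset A_{i\wedge j}$ for all $i,j$ and the algebraic sum
$\sum_iA_i$ is direct and dense in $\gA$.
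\end{definition}

\subsection{Structure morphisms}

This subsection is purely algebraic. Let the $C^*$-algebras $A_i$ be
$*$-subalgebras of some $*$-algebra, with $A_iA_j\subset A_{i\wedge j}$;
for instance, they may be the components of a graded $C^*$-algebra. If
$i\le j$, left and right multiplication by $y\in A_j$ preserve $A_i$ and so
define a multiplier $\varphi_{i,j}(y)$ of $A_i$. The resulting morphisms
$\varphi_{i,j}:A_j\to M(A_i)$ are the \emph{structure morphisms}. The next
statement (cf.\ \cite[Proposition~2.5.1]{ma}) explains the hypotheses of
the theorem.

\begin{proposition}\label{structure}
Let $i,j\in\cL$, $k=i\wedge j$, $x\in A_i$ and $y\in A_j$. Then:
\begin{enumerate}
\item $\varphi_{i,i}$ is the inclusion of $A_i$ in $M(A_i)$;
\item $\varphi_{k,i}(x)\varphi_{k,j}(y)$ belongs to $A_k$, and for every
$m\le k$
\[
\varphi_{m,k}\bigl(\varphi_{k,i}(x)\varphi_{k,j}(y)\bigr)
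=\varphi_{m,i}(x)\varphi_{m,j}(y).
\]
\end{enumerate}
Moreover, the structure morphisms determine the product:
\begin{equation}\label{product}
xy=\varphi_{k,i}(x)\varphi_{k,j}(y).
\end{equation}
\end{proposition}

\begin{proof}
Assertion a) holds by definition. For $m\le k$, the multipliers
$\varphi_{m,k}(xy)$ and $\varphi_{m,i}(x)\varphi_{m,j}(y)$ are equal, as
both send $z\in A_m$ to $xyz$. The case $m=k$ is \eqref{product}, and b)
follows.
\end{proof}

\section{Reconstruction of graded $C^*$-algebras}

\subsection{Reconstruction}

\begin{theorem}[Mageira]\label{main}
Let $\cL$ be any semilattice, let $A_i$ $(i\in\cL)$ be $C^*$-algebras, and
let $\varphi_{i,j}:A_j\to M(A_i)$ $(i\le j)$ be morphisms for which
conditions \textup{a)} and \textup{b)} of Proposition~\ref{structure} hold
for all $i,j,x,y$. There is an $\cL$-graded $C^*$-algebra with components
$A_i$ and structure morphisms $\varphi_{i,j}$. Between any two such
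algebras there is exactly one isomorphism that is the identity on every
$A_i$.
\end{theorem}

\begin{proof}
Let $P=\prod_{m\in\cL}M(A_m)$. Since the $\varphi_{m,i}$ are contractive,
we can define morphisms $\theta_i:A_i\to P$ by
\[
\theta_i(x)(m)=
\begin{cases}
\varphi_{m,i}(x)&\text{if } m\le i,\\
0&\text{otherwise.}
\end{cases}
\]
For $\cF\subset\cL$, let $\gA_\cF$ be the algebraic sum
$\sum_{i\in\cF}\theta_i(A_i)\subset P$.

\medskip\noindent\emph{The identity.} For $x\in A_i$, $y\in A_j$ and
$k=i\wedge j$,
\begin{equation}\label{identity}
\theta_i(x)\theta_j(y)
=\theta_k\bigl(\varphi_{k,i}(x)\varphi_{k,j}(y)\bigr).
\end{equation}
At a coordinate $m\le k$ this is b). At any other coordinate we have
$m\not\le i$ or $m\not\le j$, and both sides vanish.

\medskip\noindent\emph{The inequality.} If $\cF\subset\cL$ has $n\ge1$
elements and $x=\sum_{i\in\cF}\theta_i(x_i)$ with $x_i\in A_i$, then
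\begin{equation}\label{inequality}
\max_{i\in\cF}\|x_i\|\le 2^{n-1}\|x\|.
\end{equation}
Indeed, let $m$ be maximal in $\cF$. Then $x(m)=x_m$ by a), so
$\|x_m\|\le\|x\|$. The sum $x-\theta_m(x_m)$ of the other $n-1$ terms thus
has norm at most $2\|x\|$, and \eqref{inequality} follows by induction
on~$n$.

So for finite $\cF$ the bounded linear map
$(x_i)\mapsto\sum\theta_i(x_i)$, defined on the Banach space
$\prod_{i\in\cF}A_i$, is bounded below. It is therefore injective, and its
range $\gA_\cF$ is closed in $P$.

\medskip\noindent I) \emph{Existence.} We have just seen that the
$\theta_i(A_i)$ are $C^*$-subalgebras of $P$, isomorphic to the $A_i$, and
that their sum is direct. By \eqref{identity}, the closure $\gA$ of
$\gA_\cL$ is a $C^*$-algebra graded by them. For $j\le i$,
\eqref{identity} reads
$\theta_i(x)\theta_j(y)=\theta_j(\varphi_{j,i}(x)y)$. Hence, once $A_i$ is
identified with $\theta_i(A_i)$, the structure morphisms of $\gA$ are the
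given ones.

\medskip\noindent II) \emph{Uniqueness.} Let $\gB$ be any graded
$C^*$-algebra with components $A_i$ and structure morphisms
$\varphi_{i,j}$. Define
\[
\rho:\gA_\cL\to\gB,\qquad
\rho\Bigl(\sum_i\theta_i(x_i)\Bigr)=\sum_ix_i .
\]
Both sums are direct, so $\rho$ is well defined and injective. It has dense
range, and it is a $*$-homomorphism by \eqref{identity} and
\eqref{product}. Each $x\in\gA_\cL$ lies in $\gA_\cF$ for some finite
sub-semilattice $\cF$. This closed subspace is a $C^*$-algebra by
\eqref{identity}, and $\rho$ is injective on it, so $\|\rho(x)\|=\|x\|$.
Thus $\rho$ extends to an isometric morphism $\gA\to\gB$, which is onto
because its range is closed and dense. By density, no other morphism agrees
with it on the components.
\end{proof}

\subsection{Consequences}

The theorem can also be phrased in terms of products, the \emph{structure
maps} of \cite{ma}.

\begin{corollary}
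Let $A_i$ $(i\in\cL)$ be $C^*$-algebras and let
$q_{i,j}:A_i\times A_j\to A_{i\wedge j}$ be bilinear maps. Suppose that
$q_{i,i}$ is the product of $A_i$ and that, for $x\in A_i$, $y\in A_j$ and
$z\in A_l$,
\[
q_{i,j}(x,y)^*=q_{j,i}(y^*,x^*),\qquad
q_{i\wedge j,l}(q_{i,j}(x,y),z)=q_{i,j\wedge l}(x,q_{j,l}(y,z)).
\]
Then there is a graded $C^*$-algebra with components $A_i$ in which
$xy=q_{i,j}(x,y)$, and it is unique in the sense of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The hypotheses say that the $q_{i,j}$ make the algebraic direct sum of the
$A_i$ a $*$-algebra in which each $A_i$ is a $*$-subalgebra. Its structure
morphisms $\varphi_{i,j}$ satisfy a) and b) by
Proposition~\ref{structure}. Products determine structure morphisms by
definition, and the converse is \eqref{product}. So a graded $C^*$-algebra
with components $A_i$ has the products $q_{i,j}$ exactly when it has the
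structure morphisms $\varphi_{i,j}$, and Theorem~\ref{main} applies.
\end{proof}

The facts on which the proof in \cite{ma} was based now follow, with an
explicit constant.

\begin{corollary}
Let $(\gA,(A_i)_{i\in\cL})$ be any graded $C^*$-algebra.
\begin{enumerate}
\item If $\cF\subset\cL$ has $n\ge1$ elements, then $\sum_{i\in\cF}A_i$ is
closed, and $\max_i\|x_i\|\le2^{n-1}\|\sum_{i\in\cF}x_i\|$ for all
$x_i\in A_i$.
\item Every $*$-homomorphism $\psi$ from $\sum_{i\in\cL}A_i$ to a
$C^*$-algebra $B$ extends uniquely to a morphism $\gA\to B$. The extension
is injective if $\psi$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{structure} and Theorem~\ref{main} we may assume that
$\gA$ is the algebra built in $P$, for which a) has been proved. For each
finite sub-semilattice $\cF$, the restriction of $\psi$ to the
$C^*$-algebra $\gA_\cF$ is contractive, and it is isometric if $\psi$ is
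injective. These algebras cover $\gA_\cL$, so b) follows by density.
\end{proof}

\section{An example}

\begin{example}
Take $A_i=\C$ and $\varphi_{i,j}=\mathrm{Id}_\C$, as in \cite[\S6.3]{ma}.
Then $P=\ell^\infty(\cL)$, and $e_i=\theta_i(1)$ is the characteristic
function of $\{m:m\le i\}$. The identity \eqref{identity} becomes
$e_ie_j=e_{i\wedge j}$, and $\gA$ is the closed span of the $e_i$.

Suppose that $\cL$ consists of a least element $o$ and of $n-1$ pairwise
incomparable elements. The function $x=\sum_{i\ne o}e_i-ne_o$ takes only
the values $\pm1$, whereas its component of index $o$ has norm $n$. So the
constant in \eqref{inequality} cannot be made independent of $n$. This does
no harm, because the inequality is used only to show that finite sums are
direct and closed.
\end{example}

\end{document}
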